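\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\qf}[1]{\langle #1\rangle}
\newcommand{\St}{\widetilde{S}}
\newcommand{\Sh}{\widehat{S}}
\newcommand{\At}{\widetilde{A}}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Noether's problem for double covers of symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be one of the two spin double covers of the symmetric group $S_n$. For $6\leq n\leq 9$, we show that the invariant field $k(G)$ is purely transcendental over every field $k$ containing a primitive eighth root of unity. In all degrees, and over every field of characteristic different from $2$, we show that the stable Noether problem for the double covers of $A_{4m+2}$ and $A_{4m+3}$ is equivalent to that for a double cover of $S_{4m}$. Both results rest on a splitting theorem for trace forms: every trace form of rank $n$ splits as a sum of trace forms of ranks $n-2$ and $2$ if and only if $n\equiv 2,3 \pmod 4$.
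\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For $n\geq 4$, a \emph{spin cover} of $S_n$ is a central extension of $S_n$ by $\{\pm1\}$ in which a product of two disjoint transpositions lifts to elements of order $4$. There are two of them, $\St_n$ and $\Sh_n$, in which transpositions lift to elements of order $2$ and $4$, respectively. Both restrict to the same double cover $\At_n$ of $A_n$. For example, $\St_4\simeq \mathrm{GL}_2(\mathbb F_3)$, and $\Sh_4$ is the binary octahedral group.

This paper is about the rationality of the invariant fields of these groups.

\subsection{Noether's problem}
Let $G$ be a finite group, and let $k(G)$ be the field of invariant rational functions on its regular representation over a field $k$. Noether's problem asks whether $k(G)$ is purely transcendental over $k$. For $S_n$, the answer is classical. For alternating groups, Maeda~\cite{Mae89} settled the case $n=5$, and Scavia~\cite{Sca26} proved stable rationality for $n=6,7$ over suitable fields. Recently, Scavia, Tschinkel, and Zhang~\cite{STZ26} proved rationality for all $n$ and all $k$.

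Less is known about the double covers, and here the ground field matters. Serre showed that the answer is negative over $\mathbb Q$ for $\Sh_4$, $\Sh_5$, $\At_6$, and $\At_7$; see~\cite[\S\S33--34]{GMS03}. Plans~\cite{Pla09} reduced the problem in odd degree $n$ to degree $n-1$ in characteristic $0$. Positive answers for the spin covers of $S_4$ and $S_5$ are due to Plans~\cite{Pla09} and to Kang and Zhou~\cite{KZ12}. To our knowledge, these are the only degrees in which the problem has been solved for spin covers, even over $\mathbb C$.

\subsection{Main Theorem}
We settle the next four degrees.

\begin{introthm}\label{thm:main}
Let $k$ be a field of characteristic different from $2$ containing a primitive eighth root of unity. If $6\leq n\leq 9$, then $k(\St_n)$ and $k(\Sh_n)$ are purely transcendental over $k$.
\end{introthm}

We do not solve Noether's problem for the spin covers of $S_n$ with $n\geq 10$. Remark~\ref{rem:ten} explains where our argument stops.

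\subsection{Reduction modulo four}
Plans' theorem lowers the degree only when it is odd. The next result goes down to the nearest multiple of $4$, and it needs no roots of unity.

\begin{introthm}\label{thm:reduction}
Let $k$ be a field of characteristic different from $2$, and let $m\geq 1$. Then, the fields $k(\At_{4m+2})$, $k(\At_{4m+3})$, and $k(\Sh_{4m})$ are stably isomorphic over $k$.
\end{introthm}

For $m=1$, this shows that Serre's counterexamples $\Sh_4$, $\At_6$, and $\At_7$ define the same stable birational class.

\subsection{Trace forms}
The \emph{trace form} of an \'etale algebra $E$ over a field $K$ is the quadratic form $q_E(u)=\Tr_{E/K}(u^2)$. Serre determined which quadratic forms of rank at most $7$ are trace forms; see~\cite[\S31]{GMS03}. It follows from Mestre's construction~\cite{Mes90} that a trace form of odd rank $n$ is the sum of $\qf{1}$ and a trace form of rank $n-1$. We find the ranks in which one can split off the trace form $\qf{2,2c}$ of a quadratic algebra.

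\begin{introthm}\label{thm:trace}
Let $K$ be an infinite field of characteristic different from $2$. Let $E$ be an \'etale $K$-algebra of degree $n=4m+2+\varepsilon$, with $\varepsilon\in\{0,1\}$. Then, there exist an \'etale $K$-algebra $E'$ of degree $4m$ and $c\in K^\times$ such that
\[
q_E\simeq q_{E'}\perp\qf{2,2c}\perp\qf{1}^{\varepsilon}.
\]
\end{introthm}

The congruence is necessary. If $n\geq 4$ and $n\equiv 0,1\pmod 4$, then Example~\ref{ex:sharp} gives a trace form of rank $n$ that is not a sum of trace forms of ranks $n-2$ and $2$.

\subsection{Strategy of the proof}
By Serre's formula~\cite{Ser84}, the invariant field of a double cover is stably isomorphic to a generic splitting field of a Brauer class, and this class depends only on the generic trace form. Thus, we look for birational changes of coordinates that keep track of this form.

We use the Calogero--Moser matrix $Y$, whose off-diagonal entries are $1/(x_i-x_j)$. Its application to Noether's problem is due to Scavia, Tschinkel, and Zhang, and the coordinates of Proposition~\ref{prop:half} are a variant of those in~\cite[Proposition 3]{STZ26}. The underlying symmetry between two matrices is Wilson's bispectral involution~\cite{Wil98}. This step replaces the trace form in degree $n$ by the pair of forms $\Tr(u^2)$ and $\Tr(xu^2)$ in degree $\lfloor n/2\rfloor$.

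In odd degree, the matrix $Y$ has a kernel, which is the basis of Mestre's construction~\cite{Mes90}. We show that passing to the orthogonal complement of the kernel lowers the degree for both forms at once. This gives Theorems~\ref{thm:reduction} and~\ref{thm:trace}.

For $n=8,9$, we are left with two forms on a quartic algebra. We replace the Severi--Brauer variety by a Weil restriction of a quadric from the cubic resolvent algebra. Since the resolvent has odd degree, Springer's theorem allows us to conclude.

\section{Notation}

We fix a field $k$ of characteristic different from $2$. All other fields contain $k$. Our reference for quadratic forms is~\cite{Lam05}.

We write $(a,b)\in\Br(K)$ for the class of a quaternion algebra. If $\varphi=\qf{a_1,\dots,a_n}$, then $\det\varphi=\prod a_i$ and $w_2(\varphi)=\sum_{i<j}(a_i,a_j)$. We have
\begin{equation}\label{eq:whitney}
w_2(\varphi\perp\varphi')=w_2(\varphi)+w_2(\varphi')+(\det\varphi,\det\varphi').
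\end{equation}
For $\alpha\in\Br(K)$, we denote by $K(\alpha)$ the function field of a Severi--Brauer variety of class $\alpha$.

For a monic separable polynomial $f\in K[T]$, let $E_f=K[T]/(f)$, and let $x$ be the class of $T$. We define two quadratic forms on $E_f$ by
\[
q_f(u)=\Tr(u^2),\qquad q'_f(u)=\Tr(xu^2).
\]
Let $K_n=k(x_1,\dots,x_n)^{S_n}$. The \emph{generic polynomial} of degree $n$ is $\prod(T-x_i)\in K_n[T]$, and $q_n$ and $q_n'$ denote its two forms.

\section{Preliminaries}

This section reduces Noether's problem for double covers to a question about quadratic forms.

\subsection{Stable isomorphisms}
In order to prove rationality, and not only stable rationality, we will count the auxiliary variables.

\begin{definition}
We write $K\sim K'$ if two finitely generated extensions of $k$ are joined by a finite chain of $k$-isomorphisms and purely transcendental extensions, taken in either direction. The \emph{size} of the chain is the largest transcendence degree over $k$ of one of its members.
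\end{definition}

\begin{lemma}\label{lem:size}
Assume that $K\sim k$ by a chain of size at most $N$. Then, every purely transcendental extension of $K$ of finite transcendence degree at least $N$ over $k$ is purely transcendental over $k$.
\end{lemma}

\begin{proof}
Adjoin variables to each member of the chain until its transcendence degree is $N$. Consecutive members become $k$-isomorphic.
\end{proof}

We call a geometrically integral $K$-variety $X$ \emph{split-rational} if $X_F$ is $F$-rational for every extension $F/K$ such that $X(F)\neq\emptyset$. This holds for Severi--Brauer varieties, for smooth projective quadrics of positive dimension and the punctured cones over them, and for affine quadrics $\{\varphi=a\}$ with $\varphi$ non-degenerate, $\dim\varphi\geq2$, and $a\neq0$. It also holds for torsors under special orthogonal groups, by the Cayley transform. The property is preserved by products and by Weil restriction from \'etale algebras.

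\begin{lemma}\label{lem:split}
Let $X$ and $X'$ be split-rational $K$-varieties, each having a point over the function field of the other. Then, $K(X\times X')$ is purely transcendental over both $K(X)$ and $K(X')$.
\end{lemma}

\begin{proof}
The generic fibers of the two projections are rational.
\end{proof}

In particular, $K(\alpha)$ is well defined up to $\sim$.

\subsection{The obstruction class}
Let $\Gamma$ be $S_n$ or $A_n$, and let $G$ be one of the double covers of $\Gamma$ defined above. A $\Gamma$-torsor over $K$ determines an \'etale algebra $E$ of degree $n$. Put $d=\det q_E$. By~\cite[Th\'eor\`eme 1]{Ser84}, the image of the torsor under the connecting map $H^1(K,\Gamma)\to H^2(K,\pm1)\subset\Br(K)$ is
\begin{equation}\label{eq:serre}
\alpha_G=
\begin{cases}
w_2(q_E)+(2,d) & \text{if } G=\St_n,\\
w_2(q_E)+(-2,d) & \text{if } G=\Sh_n,\\
w_2(q_E) & \text{if } G=\At_n.
\end{cases}
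\end{equation}
The second line follows from the first, since the classes of the two spin covers differ by the square of the sign character.

\begin{lemma}\label{lem:SB}
Let $V\neq0$ be a representation of $G$ over $k$ on which the central element $-1$ acts as $-1$. Let $F=k(x_1,\dots,x_n)^\Gamma$, and let $\alpha_G\in\Br(F)$ be the class of the generic torsor. Then, $k(V\oplus k^n)^G$ is purely transcendental over the function field of a Severi--Brauer variety of class $\alpha_G$ and dimension $\dim V-1$. In particular, $k(G)\sim F(\alpha_G)$.
\end{lemma}

\begin{proof}
Let $\ell$ be a non-zero linear form on $V$, and let $L=k(\mathbb P(V)\times\mathbb A^n)$. The subfield of $k(V\oplus k^n)=L(\ell)$ fixed by $-1$ is $L(\ell^2)$. The group $\Gamma$ acts faithfully on $L$ and semilinearly on $L\ell^2$. By Hilbert's Theorem 90, $L(\ell^2)^\Gamma$ is purely transcendental over $L^\Gamma$. The latter is the function field of the twist of $\mathbb P(V)$ by the generic torsor, and this twist has class $\alpha_G$. The last claim follows from the no-name lemma~\cite[\S3]{CTS07}.
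\end{proof}

\section{Calogero--Moser quadruples}

Here, we construct the two changes of coordinates used in the paper.

\subsection{Two descriptions of a quadruple}

\begin{definition}
A \emph{Calogero--Moser quadruple} $(V,X,Y,e)$ over $K$ consists of a finite-dimensional space $V$ with a non-degenerate symmetric bilinear form $\beta$, a self-adjoint operator $X$, a skew-adjoint operator $Y$, and a vector $e$, such that
\begin{equation}\label{eq:CM}
XY-YX=J-I,\qquad\text{where } J(u)=\beta(u,e)\,e.
\end{equation}
\end{definition}

\begin{example}\label{ex:standard}
Let $f$ be monic and separable, with roots $x_1,\dots,x_n$. Over a splitting field, the primitive idempotents form an orthonormal basis of $E_f$ for $\beta(u,v)=\Tr(uv)$. In this basis, set $Y_{ii}=0$ and $Y_{ij}=1/(x_i-x_j)$ for $i\neq j$. This operator commutes with the Galois action, so it descends to an operator $Y_f$ on $E_f$. Then, $(E_f,x,Y_f,1)$ is a Calogero--Moser quadruple, which we call the \emph{standard quadruple} of $f$.
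\end{example}

Write $n=\dim V=2m+\varepsilon$ with $\varepsilon\in\{0,1\}$. Since $Y$ is skew-adjoint, its characteristic polynomial has the form
\[
\chi(T)=(-1)^m\,T^{\varepsilon}F(-T^2),
\]
where $F$ is monic of degree $m$. We call $F$ the \emph{dual polynomial} of the quadruple. If $\chi$ is separable, then $F$ is separable and $F(0)\neq0$.

\begin{lemma}\label{lem:two}
Let $(V,X,Y,e)$ be a Calogero--Moser quadruple.
\begin{enumerate}
\item[(i)] If the characteristic polynomial $f$ of $X$ is separable, then the quadruple is isomorphic to the standard quadruple of $f$.
\item[(ii)] If $\chi$ is separable, then $e,Ye,\dots,Y^{n-1}e$ is a basis of $V$, and
\[
\beta\simeq\qf{1}^\varepsilon\perp 2q_F\perp 2q_F'.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p$ be a polynomial. We multiply~\eqref{eq:CM} by $p(X)$ or by $p(Y)$ and take traces. The left-hand side contributes zero, so
\begin{equation}\label{eq:traces}
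\beta(p(X)e,e)=\tr p(X),\qquad \beta(p(Y)e,e)=\tr p(Y).
\end{equation}

In case (i), the map $E_f\to V$ given by $p\mapsto p(X)e$ preserves the bilinear forms by~\eqref{eq:traces}. As the trace form is non-degenerate, the map is bijective. Under this identification, $Y-Y_f$ commutes with $X$. Hence, it is a polynomial in $X$, and so it is self-adjoint. It is also skew-adjoint, so it vanishes.

In case (ii), let $y$ be the class of $T$ in $E_\chi$. By~\eqref{eq:traces}, the map $p\mapsto p(Y)e$ pulls $\beta$ back to the form $\Tr(p(-y)r(y))$ on $E_\chi$. This form is non-degenerate, so the map is bijective. We have
\[
E_\chi=K^\varepsilon\times E_F[y]/(y^2+x).
\]
For $u,v\in E_F$, the identity $(u-vy)(u+vy)=u^2+xv^2$ shows that the form on the second factor is $2q_F\perp2q'_F$.
\end{proof}

\subsection{Halving the degree}

\begin{proposition}\label{prop:half}
Let $n=2m+\varepsilon$, and consider the standard quadruple of the generic polynomial of degree $n$. Then, $\chi$ is separable. The $m$ non-leading coefficients of $F$ and the $n-m$ elements $b_j=\tr(XY^{2j})$, for $0\leq 2j<n$, are algebraically independent generators of $K_n$. Consequently, there is a $k$-isomorphism
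\[
K_n\simeq K_m(b_0,\dots,b_{n-m-1})
\]
under which $q_n\simeq\qf{1}^\varepsilon\perp 2q_m\perp2q_m'$.
\end{proposition}

\begin{proof}
Substitute $x_{2i-1}=u_i+s_i/t$ and $x_{2i}=s_i/t$ for $i\leq m$, and $x_n=0$ if $n$ is odd. Here, $u_i$, $s_i$, and $t$ are indeterminates. At $t=0$, the matrix $Y$ becomes block diagonal. Its eigenvalues are $\pm\sqrt{-1}/u_i$, together with $0$ if $n$ is odd. Thus, $\chi$ is separable.

Let $K'\subset K_n$ be the field generated over $k$ by the listed elements. In the basis $(Y^ie)_{i<n}$, the matrices of $Y$ and $J$ have entries in $K'$, because $J(Y^ie)=\tr(Y^i)e$. For odd $i$, we have $\tr(XY^i)=0$, since $X$ is self-adjoint and $Y^i$ is skew-adjoint. Hence, equation~\eqref{eq:CM} and the values of $\tr(XY^i)$ for $0\leq i<n$ give a linear system over $K'$ for the matrix of $X$.

The difference of two solutions commutes with $Y$, so it equals $p(Y)$ for some polynomial $p$. It satisfies $\tr(p(Y)Y^i)=0$ for all $i<n$, and so it is zero by the separability of $\chi$. Therefore, the matrix of $X$ has entries in $K'$. The coefficients of its characteristic polynomial generate $K_n$, whence $K'=K_n$. There are $n$ generators, so they are algebraically independent. The last claim follows from Lemma~\ref{lem:two}(ii).
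\end{proof}

\subsection{Removing the kernel}
Let $f$ be monic and separable of odd degree $n$, and consider its standard quadruple. Assume that $\chi$ is separable. The projector $P$ onto $\ker Y$ along the image of $Y$ is an even polynomial in $Y$. Thus, it is self-adjoint, and it has trace $1$. Set $w=Pe$. By~\eqref{eq:traces}, we have
\[
\beta(w,w)=\beta(w,e)=1.
\]
Let $W=w^\perp$ and $\bar X=(I-P)X|_W$. We denote by $g$ the characteristic polynomial of $\bar X$.

\begin{proposition}\label{prop:odd}
In the above setting, assume that $g$ is separable and that $f(0)g(0)\neq0$. Put $c=-f(0)/g(0)$. Then, we have
\begin{equation}\label{eq:both}
q_f\simeq q_g\perp\qf{1}\qquad\text{and}\qquad q_f'\simeq q_g'\perp\qf{c}.
\end{equation}
If $f$ is the generic polynomial, then these assumptions hold. Moreover, $c$ and the non-leading coefficients of $g$ are algebraically independent generators of $K_n$.
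\end{proposition}

\begin{proof}
The operator $Y$ commutes with $P$ and is invertible on $W$. Multiplying~\eqref{eq:CM} on both sides by $I-P$ shows that $(W,\bar X,Y|_W,e-w)$ is a Calogero--Moser quadruple. By Lemma~\ref{lem:two}(i), it is the standard quadruple of $g$. This gives the first isometry in~\eqref{eq:both}.

For $u\in W$, we have $q_f'(u)=\beta(Xu,u)=\beta(\bar Xu,u)$. So, $q'_f$ restricts to the non-degenerate form $q'_g$ on $W$. Write $Xw=u_0+sw$ with $u_0\in W$. The $q_f'$-orthogonal complement of $W$ is spanned by $w-\bar X^{-1}u_0$. On this vector, $q'_f$ takes the value
\begin{equation}\label{eq:schur}
s-\beta(\bar X^{-1}u_0,u_0)=\frac{\det X}{\det\bar X}=c.
\end{equation}
This gives the second isometry.

Now, let $f$ be generic, and let $w_i$ be the coordinates of $w$ in the basis of idempotents. By Cramer's rule,
\[
g(T)=f(T)\,\beta\big((T-X)^{-1}w,w\big)=\sum_{i=1}^n w_i^2\prod_{j\neq i}(T-x_j).
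\]
Substitute $x_n=1/t$. At $t=0$, the matrix $Y$ becomes the direct sum of $(0)$ and the corresponding matrix in degree $n-1$. The latter is invertible, because its characteristic polynomial is even and separable. Hence, $P$ is regular at $t=0$, with $w_n=1+O(t)$ and $w_i=O(t)$ for $i<n$. It follows that $g$ specializes to $\prod_{j<n}(T-x_j)$. So, $g$ is separable and $g(0)\neq0$.

Finally, let $K'$ be generated over $k$ by $c$ and the coefficients of $g$. The quadruple on $W$ is defined over $K'$. Applying~\eqref{eq:CM} to $w$ yields $Yu_0=-(e-w)$, so $u_0$ is defined over $K'$. By~\eqref{eq:schur}, so is $s$. Thus, $X$ is defined over $K'$, and $K'=K_n$. Again, there are exactly $n$ generators.
\end{proof}

\section{Splitting of trace forms}

In this section, we combine the two changes of coordinates to prove Theorems~\ref{thm:reduction} and~\ref{thm:trace}.

\begin{proof}[Proof of Theorem~\ref{thm:trace}]
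Take $k=K$, and let $f$ be the generic polynomial of degree $n$. By Proposition~\ref{prop:half}, Lemma~\ref{lem:two}(ii) applies to $f$, and the dual polynomial $F$ is generic of odd degree $2m+1$. So, Proposition~\ref{prop:odd} applies to $F$.

All the hypotheses involved say that certain non-zero rational functions of the coefficients of $f$ are defined and do not vanish. As $K$ is infinite, they hold for the characteristic polynomial of some generator of $E$. For such a generator, we obtain
\[
q_E\simeq\qf{1}^\varepsilon\perp2q_F\perp2q'_F\simeq\qf{1}^\varepsilon\perp\qf{2,2c}\perp2q_g\perp2q'_g,
\]
where $g$ is separable of degree $2m$ and $g(0)\neq0$. The form $2q_g\perp2q_g'$ is the trace form of $E'=K[T]/(g(T^2))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Let $n=4m+2+\varepsilon$. By Propositions~\ref{prop:half} and~\ref{prop:odd}, the field $K_n$ is purely transcendental over $K_{2m}(c)$, and
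\[
q_n\simeq\qf{1}^\varepsilon\perp\qf{2,2c}\perp q,\qquad\text{where } q=2q_{2m}\perp2q'_{2m}.
\]
Let $d=\det q$. The field $k(x_1,\dots,x_n)^{A_n}$ is obtained from $K_n$ by adjoining a square root of $\det q_n$, that is, an element $s$ with $c=ds^2$. It is therefore purely transcendental over $K_{2m}$. Over this field, \eqref{eq:whitney} gives
\[
w_2(q_n)=w_2(q)+(2,2d)+(d,d)=w_2(q)+(-2,d),
\]
since $(2,2)=0$ and $(d,d)=(-1,d)$. By~\eqref{eq:serre} and Lemma~\ref{lem:SB}, we get
\[
k(\At_n)\sim K_{2m}\big(w_2(q)+(-2,d)\big).
\]
On the other hand, $K_{4m}$ is purely transcendental over $K_{2m}$, with $q_{4m}\simeq q$, by Proposition~\ref{prop:half}. By~\eqref{eq:serre} and Lemma~\ref{lem:SB} again, $k(\Sh_{4m})$ is stably isomorphic to the same field.
\end{proof}

\section{Rationality of the invariant fields}

We now prove Theorem~\ref{thm:main}. Throughout this section, $k$ contains a primitive eighth root of unity, so $-1$ and $2$ are squares. Then, $(a,a)=0$, and $w_2$ is the Clifford invariant. For a ternary form, $w_2\qf{a,b,c}=(ab,ac)$ is a quaternion class, and it is unchanged when the form is scaled.

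We use the following standard facts; see~\cite{Lam05}.
\begin{enumerate}
\item[(Q1)] (Albert) A form of dimension $6$ and determinant $1$ whose Clifford invariant has index at most $2$ is isotropic.
\item[(Q2)] Let $\nu$ be the norm form of a quaternion algebra of class $Q$. A form of dimension $4$, determinant $1$, and Clifford invariant $Q$ that represents $a\neq0$ is isometric to $a\nu$.
\item[(Q3)] (Springer) A form that becomes isotropic over an extension of odd degree is isotropic.
\end{enumerate}

Set $L_m=K_m\big(w_2(q_m\perp q'_m)\big)$. We will show that $L_3\sim k$ and $L_4\sim k$.

\subsection{Degrees six and seven}

\begin{proposition}\label{prop:six}
We have $L_3\sim k$.
\end{proposition}

\begin{proof}
Write the generic quadratic polynomial as $T^2-\lambda T+\lambda^2u$, so that $K_2=k(\lambda,u)$. Put $d=1-4u$. Then, $q_2\simeq\qf{1,d}$. The form $q_2'$ represents $\lambda$ and has determinant $du$, so $q_2'\simeq\qf{\lambda,\lambda du}$. By Proposition~\ref{prop:odd}, we have $K_3=K_2(c)$ and
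\[
w_2(q_3\perp q'_3)=w_2\qf{d,\lambda,\lambda du,c}=(\lambda,du)+(u,c).
\]
Here, we used $(d,u)=(1-4u,4u)=0$.

Let $B$ be the quaternion algebra $(\lambda,du)$ over $K_2$. Let $Z$ be the $K_2$-variety of pairs $(i,j)$ of anticommuting pure quaternions of $B$ with $i^2=u$ and $j^2\neq0$. The generic fiber of the function $c=j^2$ on $Z$ is the variety of isomorphisms $(u,c)\to B$. It is a torsor under $\operatorname{Aut}(B)$, which is the special orthogonal group of a ternary form. It has a point exactly when $(\lambda,du)+(u,c)$ vanishes. By Lemma~\ref{lem:split}, we get $L_3\sim K_2(Z)$.

The variety $Z$ is open in a vector bundle of rank $2$ over the quadric $i^2=u$. This quadric has equation
\[
du\,y_1^2+\lambda(y_2^2-du\,y_3^2)=u.
\]
Solving for $\lambda$ shows that $K_2(Z)$ is purely transcendental over $k$.
\end{proof}

\subsection{Degrees eight and nine}
Let $K=K_4$, and let $M$ be the \'etale algebra of the generic quartic polynomial. Let $M_0\subset M$ be the kernel of the trace. For a point $z$ of the affine space $M$, set
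\[
\varphi_z(u)=\Tr(zu^2),\qquad \gamma_z=\varphi_z|_{M_0}.
\]
Put $\psi=\gamma_1$, $d=\det\psi$, and $Q=w_2(\psi)$. Thus, $\varphi_1\simeq\qf1\perp\psi$.

Let $z$ be the generic point of $M$. The field $K(z)$ is the field of invariants of $S_4$ on the sum of two copies of the permutation representation. It is purely transcendental over the invariant field of either copy. The forms $q_4$ and $q_4'$ attached to the second copy become $\varphi_1$ and $\varphi_z$ over $K(z)$. Therefore,
\begin{equation}\label{eq:omega}
L_4\sim K(z)(\omega),\qquad\text{where }\ \omega=w_2(\varphi_1\perp\varphi_z)=Q+w_2(\varphi_z)+(d,\delta).
\end{equation}
Here, $\delta=d\,N(z)$ is the determinant of $\varphi_z$, and $N$ is the norm of $M$.

Let $\zeta$ be the generic point of the hyperplane $\{\Tr=1\}\subset M$, and define
\[
L=K(\zeta)\big(Q+w_2(\gamma_\zeta)\big).
\]
Our first step replaces the quaternary form $\varphi_z$ by a ternary one.

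\begin{lemma}\label{lem:ternary}
We have $L_4\sim L$.
\end{lemma}

\begin{proof}
The form $\rho=\varphi_z\perp\qf{-d,d\delta}$ has dimension $6$ and determinant $1$. By~\eqref{eq:whitney} and~\eqref{eq:omega}, we have $w_2(\rho)=\omega+Q$. By (Q1), $\rho$ is isotropic over $K(z)(\omega)$. Let $F$ be the function field over $K(z)$ of the cone $\{\rho=0\}$, which is given by
\begin{equation}\label{eq:cone}
\varphi_z(y)=d(s^2-\delta t^2),\qquad y\in M.
\end{equation}
Then, $F(\omega)$ is purely transcendental over $K(z)(\omega)$.

Over $F$, set $a=\varphi_z(y)$ and write $\varphi_z=\qf{a}\perp y^\perp$. Then, $w_2(\varphi_z)=w_2(y^\perp)+(a,\delta)$. Equation~\eqref{eq:cone} gives $(ad,\delta)=0$. Hence, $\omega=Q+w_2(y^\perp)$ over $F$.

Write $(zy^2)^{-1}=\lambda^{-1}\zeta$, where $\lambda$ is a scalar and $\Tr\zeta=1$. Multiplication by $zy$ maps $y^\perp$ onto $M_0$, and
\[
\Tr(zu^2)=\lambda^{-1}\Tr\big(\zeta\,(zyu)^2\big).
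\]
So, $y^\perp\simeq\lambda^{-1}\gamma_\zeta$, and $\omega=Q+w_2(\gamma_\zeta)$ over $F$.

Finally, we take $\zeta$, $\lambda$, $y$, $s$, and $t'=\lambda^2t/N(y)$ as new coordinates. Equation~\eqref{eq:cone} becomes
\[
\lambda\Tr(\zeta^{-1})=d\big(s^2-d\,N(\zeta)^{-1}t'^2\big).
\]
Solving for $\lambda$, we see that $F=K(\zeta)(y,s,t')$ is purely transcendental over $K(\zeta)$. Hence, $F(\omega)\sim L$.
\end{proof}

Next, we give a geometric model for $L$. Over a separable closure $K_s$, we identify $M$ with $K_s^4$. Then, $M_0$ has the orthogonal basis
\[
e_1=(1,1,-1,-1),\qquad e_2=(1,-1,1,-1),\qquad e_3=(1,-1,-1,1).
\]
If $z=z_0+z_1e_1+z_2e_2+z_3e_3$, then the Gram matrix of $\gamma_z$ in this basis is
\begin{equation}\label{eq:gram}
4\begin{pmatrix} z_0&z_3&z_2\\ z_3&z_0&z_1\\ z_2&z_1&z_0\end{pmatrix}.
\end{equation}
Thus, $z\mapsto\gamma_z$ is an isomorphism from $M$ onto the space of quadratic forms on $M_0$ that take the same value at $e_1$, $e_2$, and $e_3$.

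The Galois group permutes the three lines $K_se_i$. This makes $M_0$ a free module of rank $1$ over a cubic \'etale algebra $R$, the resolvent of $M$. Choose a generator $\sum r_ie_i$ of this module. Let $v\in R^\times$ be the element with components $\psi(r_ie_i)=4r_i^2$.

Set $\pi=\psi\perp\qf{d}$. This form has determinant $1$ and Clifford invariant $Q$. By (Q2), it is similar to the norm form $\nu$ of $Q$. Let $H$ be the $K$-variety of linear maps $h$ from $M_0$ to the space of $\pi$ such that $\pi\circ h=\gamma_z$ for some $z$ with $z_0\neq0$.

The map $h$ corresponds to a vector $\eta$ of $\pi_R$, with components $h(r_ie_i)$. By~\eqref{eq:gram}, the fiber of $z_0\colon H\to\mathbb G_m$ over a point $\lambda$ is the Weil restriction
\begin{equation}\label{eq:weil}
H_\lambda=\operatorname{Res}_{R/K}\{\pi_R(\eta)=\lambda v\}.
\end{equation}
In particular, $H\to\mathbb G_m$ is smooth with geometrically integral fibers, so $H$ is integral.

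\begin{lemma}\label{lem:model}
We have $L\sim K(H)$.
\end{lemma}

\begin{proof}
Let $\mathcal T$ be the generic fiber of the morphism $H\to M$ sending $h$ to $z$. It is the variety of isometric embeddings of $\gamma_z$ into $\pi$. By Witt's theorem, it is a torsor under $\SO(\pi)$.

Let $\Delta=\det\gamma_z$, computed in a fixed basis of $M_0$. The variety $\mathcal T$ has a point over an extension of $K(z)$ if and only if $\pi\simeq\gamma_z\perp\qf\Delta$ over that extension. By (Q2), this happens if and only if $w_2(\gamma_z)=Q$ and $\pi$ represents $\Delta$. By Lemma~\ref{lem:split}, $K(H)$ is stably isomorphic to the function field of the quadric $\{\pi(p)=\Delta\}$ over $K(z)(Q+w_2(\gamma_z))$.

Write $z=\mu\zeta$ with $\Tr\zeta=1$, and $p=\mu p'$. Then, $w_2(\gamma_z)=w_2(\gamma_\zeta)$, and the quadric becomes $\pi(p')=\mu\det\gamma_\zeta$. Solving for $\mu$ shows that its function field is purely transcendental over $L$.
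\end{proof}

\begin{proposition}\label{prop:eight}
We have $L_4\sim k$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:ternary} and~\ref{lem:model}, it suffices to show that $K(H)\sim k$. Let $\lambda$ be an indeterminate. Over $K(\lambda)$, we compare the split-rational varieties $H_\lambda$ and $Z=\{\nu=\lambda\}$.

The inclusion $\psi\subset\pi$ is a point of $H_1$. So, $\pi_R$ represents $v$, and $\pi_R\simeq v\nu_R$ by (Q2), applied to each field factor of $R$. Hence, \eqref{eq:weil} identifies $H_\lambda$ with the Weil restriction of $Z_R$. In particular, $H_\lambda$ has a point over the function field of $Z$.

Conversely, $Z$ has a point over $R\otimes_KK(H)$. This cubic algebra has a field factor of odd degree over $K(H)$. By (Q3), the form $\nu\perp\qf{-\lambda}$ is isotropic over $K(H)$. So, $\nu$ represents $\lambda$ over $K(H)$, that is, $Z$ has a point over this field.

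By Lemma~\ref{lem:split}, we get $K(H)\sim K(\lambda)(Z)$. Solving for $\lambda$, we see that the latter field is purely transcendental over $K=K_4$, and hence over $k$.
\end{proof}

\subsection{From stable rationality to rationality}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ be $\St_n$ or $\Sh_n$. Let $C$ be the Clifford algebra with anticommuting generators $c_1,\dots,c_n$ of square $1$. The elements $t_i=(c_i-c_{i+1})/\sqrt2$ generate a copy of $\St_n$ in $C^\times$, and the elements $\sqrt{-1}\,t_i$ generate a copy of $\Sh_n$. Let $V$ be the image of $k[G]$ in $C$. Then, $\dim V\leq2^n$.

Both $V$ and $k^n$ are quotients of the regular representation, and $-1\in G$ acts on them by opposite signs. So, $V\oplus k^n$ is a faithful quotient of the regular representation. The fibers of the quotient map are affine spaces, and twisted forms of affine spaces by affine transformations are affine spaces. Hence, $k(G)$ is purely transcendental over $k(V\oplus k^n)^G$.

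Since $\pm2$ are squares, formula~\eqref{eq:serre}, Lemma~\ref{lem:SB}, and Proposition~\ref{prop:half} give
\[
k(V\oplus k^n)^G\sim K_n(w_2(q_n))\sim L_{\lfloor n/2\rfloor}.
\]
By Propositions~\ref{prop:six} and~\ref{prop:eight}, we have $L_{\lfloor n/2\rfloor}\sim k$.

It remains to bound the size of this chain. The Clifford invariant of a form of rank at most $9$ has index at most $16$. So, apart from the twist of $\mathbb P(V)$, all the Severi--Brauer varieties above can be taken of dimension at most $15$. The first equivalence then has size at most $2^n+n+15$. Every later field has transcendence degree at most $50$. Indeed, the largest one occurs in Lemma~\ref{lem:ternary}, where two such Severi--Brauer varieties are compared over a field of transcendence degree $13$.

Thus, the chain has size at most $2^n+50$. The field $k(G)$ has transcendence degree $2\cdot n!\geq2^n+50$, and we conclude by Lemma~\ref{lem:size}.
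\end{proof}

\begin{remark}\label{rem:ten}
For $n=10,11$, Proposition~\ref{prop:odd} leads to the class $\omega+(c,d\delta)$ over $K(z)(c)$. Over a splitting field of this class, the form $\varphi_z\perp\qf{-cd,cd\delta}$ has Clifford invariant $Q+(c,d)$. This is a sum of two quaternion classes. So, (Q1) no longer provides the isotropy used in Lemma~\ref{lem:ternary}.
\end{remark}

\section{Examples}

We close with two examples concerning Theorem~\ref{thm:trace}. The first one shows that its congruence condition cannot be removed.

\begin{example}\label{ex:sharp}
Let $n=4m+\varepsilon$, with $m\geq1$ and $\varepsilon\in\{0,1\}$. Set $K=\mathbb C(a_1,b_1,\dots,a_m,b_m)$ and
\[
E=K^\varepsilon\times\prod_{i=1}^mK\big(\sqrt{a_i},\sqrt{b_i}\big).
\]
We use the Stiefel--Whitney classes $w_i\in H^i(K,\mathbb Z/2)$ of quadratic forms. Since $-1$ is a square, they satisfy $w_{2i+1}=w_1w_{2i}$. Since $2$ is a square, $w_i$ vanishes on trace forms of rank less than $2i$; see~\cite[\S25]{GMS03}.

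The total class of $\qf{1,a,b,ab}$ is $1+(a)(b)$. Hence, $w_1(q_E)=0$ and
\[
w_{2m}(q_E)=(a_1)(b_1)\cdots(a_m)(b_m)\neq0.
\]
Suppose that $q_E\simeq q\perp\qf{1,c}$, where $q$ is a trace form of rank $n-2$. Then, $w_1(q)=(c)$ and $w_{2m}(q)=0$. It follows that
\[
w_{2m}(q_E)=(c)\,w_{2m-1}(q)=(c)(c)\,w_{2m-2}(q)=0,
\]
which is a contradiction.
\end{example}

\begin{example}
In the proof of Theorem~\ref{thm:trace}, the algebra $E'$ has the form $K[T]/(g(T^2))$ with $\deg g=2m$. For $n=10,11$, the polynomial $g$ is a quartic. Thus, over an infinite field of characteristic different from $2$, every trace form of rank $10$ or $11$ is the trace form of an \'etale algebra with solvable Galois group.
\end{example}

\end{document}
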